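\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aq}{\mathcal{A}_{\mathfrak q}}

\begin{document}
\title[Geometric cycles: a short proof and a counterexample]{Geometric cycles and automorphic representations: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
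\subjclass[2020]{22E40, 22E46, 11F75}

\begin{abstract}
Let $G$ be one of the groups $\SU(p,q)$ with $p<q-1$, $q\ge5$; $\SO_0(2,p)$ with $p\ge3$; $\Sp(n,\R)$ with $n\ge 2$, $n\ne4$; or $\SO^*(2n)$ with $n\ge9$. A theorem of Mondal and Sankaran states that $G$ has a unique cohomological representation of least Hodge type $(r,r)$, $r>0$, and that it occurs in $L^2(\Gamma\backslash G)$ for every torsion-free lattice $\Gamma$ in certain commensurability classes. We give a short proof of the uniqueness, and of the occurrence after passage to a subgroup of finite index in $\Gamma$. We then show that the statement for every $\Gamma$ is false: one of these classes contains a torsion-free lattice in $\SO_0(2,4)$ whose quotient has $h^{1,1}=1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected linear non-compact simple Lie group, with maximal compact subgroup $K$ and Cartan involution $\theta$, and suppose that $X=G/K$ is Hermitian symmetric. We write $\f g_0=\f k_0\oplus\f p_0$ for the Cartan decomposition and drop the subscript to complexify; thus $\f p=\f p_+\oplus\f p_-$. A torsion-free uniform lattice $\Gamma\subset G$ gives a compact K\"ahler manifold $X_\Gamma=\Gamma\backslash X$. If $m(\pi,\Gamma)$ is the multiplicity of an irreducible unitary representation $\pi$ in $L^2(\Gamma\backslash G)$, then Matsushima's formula \cite[Ch.~VII]{bw} reads
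\begin{equation}\label{mats}
H^{a,b}(X_\Gamma)\cong\bigoplus_\pi m(\pi,\Gamma)\,H^{a,b}(\f g,K;\pi).
\end{equation}
The trivial representation contributes the classes of $G$-invariant forms, which we call \emph{invariant classes}.

By Vogan and Zuckerman \cite{vz}, the representations with non-zero $(\f g,K)$-cohomology are the $\Aq$, where $\f q$ is a $\theta$-stable parabolic subalgebra taken up to $K$-conjugacy. Let $\f u$ be the nilradical of $\f q$ and put $R_\pm(\f q)=\dim\f u\cap\f p_\pm$. Then $\Aq$ has non-zero cohomology in bidegree $(R_+,R_-)$, it has cohomology in bidegree $(a,a)$ only if $R_+=R_-\le a$, and it is trivial if $R_+=R_-=0$. Let $r(\f g_0)$ be the least $r>0$ such that $R_+(\f q)=R_-(\f q)=r$ for some $\f q$.

Millson and Raghunathan \cite{mr} obtained non-invariant classes from pairs of totally geodesic cycles with non-zero intersection number. Rohlfs and Schwermer \cite{rs} extended the method by means of an excess intersection formula. Mondal and Sankaran \cite{ms0,ms} combined these results with Hodge types in order to detect a particular $\Aq$. Some of their cases are also covered, for deep enough lattices, by the theta liftings of Li \cite{li}.

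The lattices in question are Borel's \cite{borel}. Let $F\ne\Q$ be a totally real subfield of $\R$ of finite degree, and let $u\in F$ be positive with all its other conjugates negative. These data determine a uniform arithmetic lattice $\Gamma(F,u)$; see \S\ref{inv}. Let $\mathcal L(G)$ be the set of torsion-free lattices commensurable with some $\Gamma(F,u)$.

\begin{theorem}\label{main1}
Let $G$ be one of the groups $\SU(p,q)$ with $1\le p<q-1$, $q\ge5$; $\SO_0(2,p)$ with $p\ge3$; $\Sp(n,\R)$ with $n\ge2$, $n\ne4$; or $\SO^*(2n)$ with $n\ge9$.

{\rm(i)} Up to equivalence there is exactly one $\Aq$ with $R_+(\f q)=R_-(\f q)=r(\f g_0)$.

{\rm(ii)} Every $\Gamma\in\mathcal L(G)$ has a subgroup $\Lambda$ of finite index such that $m(\Aq,\Lambda')>0$ for all subgroups $\Lambda'\subset\Lambda$ of finite index.
\end{theorem}

This is weaker than \cite[Theorem 1.1]{ms} in one respect: it is asserted there that one may always take $\Lambda=\Gamma$. We do not prove that assertion, because it is false.

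\begin{theorem}\label{main2}
Let $G=\SO_0(2,4)$. There is a torsion-free lattice $\Gamma\subset G$, commensurable with $\Gamma(\Q(\sqrt3),\sqrt3)$, such that $\dim H^{1,1}(X_\Gamma)=1$. In particular $\Gamma\in\mathcal L(G)$, and $m(\Aq,\Gamma)=0$ for the representation of Theorem \ref{main1}.
\end{theorem}

The gap is in \cite[\S4]{ms}, where a cycle with non-invariant class is pushed forward along $X_\Lambda\to X_\Gamma$ and its image is claimed to have non-invariant class. The image pulls back to a sum of translates of the cycle, and their non-invariant parts can cancel. In our example they do. We do not know whether one may take $\Lambda=\Gamma$ for the other groups in the list.

The plan of the proof of Theorem \ref{main1}, and the cycles used, come from \cite{ms}. Both steps of that plan become shorter. First, the existing arguments (\cite{ms}, see also \cite[\S3]{mondal}) obtain a non-invariant class from the theorems of \cite{rs} and \cite{mr}. We use neither theorem and compute no intersection number: the Hodge star operator shows that two \emph{disjoint} cycles are enough. The idea of moving one cycle off another by a deck transformation is from \cite[Theorem 2.1]{mr}, and the use of involutions to control intersections goes back to Jaffee's lemma in \cite{millson}. Second, the classification of parabolic subalgebras is reduced to a count of signs.

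Theorem \ref{main2} is deduced from the vanishing of a space of cusp forms, in the manner of \cite{blmm}. Its last step quotes Bergeron, Millson and Moeglin \cite{bmm}, whose theorem rests on Arthur's endoscopic classification; for the hypotheses left open in that classification see \cite{agikms,hd}. Without \cite{bmm} our argument still shows that every special divisor of $X_\Gamma$ has invariant class, which already refutes the step of \cite{ms} just described.

Theorem \ref{main1} is proved in \S\S\ref{cycles}--\ref{proof1}. These sections are independent of \S\ref{proof2}, which contains the counterexample.

\section{Geometric cycles}\label{cycles}
In \S\S\ref{cycles}--\ref{proof1}, $G$ is one of the groups of Theorem \ref{main1}, and $T\subset K$ is the standard maximal torus.

\subsection{Commuting involutions}\label{inv}
Choose a Chevalley basis of $\f g$ adapted to $\f t$ and to the compact form $\f k_0\oplus i\f p_0$. Its $\Q(i)$-span meets $\f g_0$ in a $\Q$-form $\f k_\Q\oplus\f p_\Q$. By definition, $\Gamma(F,u)$ is an arithmetic group of the $F$-form
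\[\f m_F=F\f k_\Q\oplus\sqrt u\,F\f p_\Q.\]
Another choice of basis conjugates $\f m_F$ by an element of $T$, so the choice is immaterial.

For $G=\SO_0(2,p)$, identify the compact form with $\Lambda^2\R^{p+2}$ and put $f_j=e_{2j-1}+ie_{2j}$. Up to sign, the root vectors of a Chevalley basis are $\frac12f_j\wedge f_k$, $\frac12f_j\wedge\bar f_k$, $f_j\wedge e_{p+2}$ (for odd $p$) and their conjugates. Their $\Q(i)$-span, with the coroots, is $\Lambda^2\Q(i)^{p+2}$. Hence
\begin{equation}\label{form}
\f m_F=\f{so}\langle-u,-u,1,\dots,1\rangle .
\end{equation}

Let $\sigma$ be conjugation by $\diag(1,\dots,1,-1)$, regarded as an element of $\mathrm U(p)\times\mathrm U(q)$, $\mathrm O(2)\times\mathrm O(p)$ or $\mathrm U(n)$ as appropriate. Put $\tau=\sigma\theta$ and $\Sigma=\{1,\sigma,\theta,\tau\}$. Each element of $\Sigma$ preserves $\f m_F$. For $\SO_0(2,p)$ this follows from \eqref{form}; in the other cases it fixes $\f t$ and multiplies each root vector by $\pm1$. So $\Sigma$ preserves the commensurability class of $\Gamma(F,u)$.

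The group $\Sigma$ acts on $X$ by holomorphic isometries fixing the origin $o$. Since $\theta=-1$ on $T_oX$, the fixed sets $X(\sigma)$ and $X(\tau)$ have tangent spaces at $o$ that are orthogonal complements. The complex codimension $c=c(X)$ of $X(\sigma)$ is the dimension of the $(-1)$-eigenspace of $\sigma$ on $\f p_+$. It is given in Table \ref{tab}, whose last two columns are used in \S\ref{par}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type&$G$&$\f p_+$&$c(X)$&$\lambda$&$R_\pm(\f q_\lambda)$\\ \hline
AIII&$\SU(p,q)$&$\mathrm{Hom}(\C^q,\C^p)$&$p$&$\epsilon_{p+1}-\epsilon_{p+q}$&$p$\\
BDI&$\SO_0(2,p)$&$\C^p$&$1$&$\epsilon_2$&$1$\\
CI&$\Sp(n,\R)$&$\mathrm{Sym}^2\C^n$&$n-1$&$\epsilon_1-\epsilon_n$&$n-1$\\
DIII&$\SO^*(2n)$&$\Lambda^2\C^n$&$n-1$&$\epsilon_1-\epsilon_n$&$n-2$\\ \hline
\end{tabular}
\medskip
\caption{Codimensions and parabolic subalgebras.}\label{tab}
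\end{table}

\subsection{A non-invariant class}
\begin{lemma}\label{disjoint}
Every $\Gamma\in\mathcal L(G)$ contains a $\Sigma$-stable subgroup $\Lambda$ of finite index, and an element $\delta$ normalising $\Lambda$, such that $\delta X(\sigma)$ and $X(\tau)$ have disjoint images in $X_\Lambda$.
\end{lemma}
\begin{proof}
Replacing $\Gamma$ by $\bigcap_{s\in\Sigma}s(\Gamma)$, we may assume that it is $\Sigma$-stable. For $g\in G$ put $y(g)=g\,\sigma(g)^{-1}$. The polynomial equation $\tau(y(g))=y(g)$ does not hold identically on $G$. Indeed, take a small non-zero $Z\in\f k_0$ with $\sigma Z=-Z$; for $g=\exp Z$ the two sides are $\exp(-2Z)$ and $\exp(2Z)$. By Borel's density theorem the equation fails for some $\delta\in\Gamma$. As $\Gamma$ is residually finite, it has a $\Sigma$-stable normal subgroup $\Lambda$ of finite index with
\begin{equation}\label{neq}
\tau(y(\delta))\not\equiv y(\delta)\pmod\Lambda.
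\end{equation}

Suppose that $z\in\gamma X(\sigma)\cap X(\tau)$ for some $\gamma\in\Lambda\delta$. Since $\sigma$ fixes $\gamma^{-1}z$, the element $y(\gamma)$ sends $\sigma z$ to $z$. Applying $\tau$, which fixes both points, we see that $\tau(y(\gamma))$ does so too. But $\Gamma$ acts freely on $X$, so $\tau(y(\gamma))=y(\gamma)$. This contradicts \eqref{neq}.
\end{proof}

Let $C$ and $C'$ be the images of $X(\sigma)$ and $X(\tau)$ in $X_\Lambda$. They are the components through $o$ of the fixed loci of $\sigma$ and $\tau$ on $X_\Lambda$, so they are compact, complex, totally geodesic submanifolds.

\begin{proposition}\label{noninv}
The Poincar\'e dual $[C]\in H^{c,c}(X_\Lambda)$ is not an invariant class.
\end{proposition}
\begin{proof}
Suppose that $[C]$ is represented by a real invariant form $\alpha$. Then $\alpha$ also represents $[\delta C]$. Since $\delta C\cap C'=\emptyset$, we get $\int_{C'}\alpha=0$.

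The form $\alpha$ is parallel. So $\alpha|_{C'}$ and $(*\alpha)|_C$ are constant multiples of the volume forms of $C'$ and $C$. The two constants are equal, because $T_oC'$ is the orthogonal complement of $T_oC$. Therefore
\[\int_{X_\Lambda}\alpha\wedge*\alpha=\int_C*\alpha=\frac{\vol(C)}{\vol(C')}\int_{C'}\alpha=0 .\]
Thus $\alpha=0$ and $[C]=0$. This is impossible for a complex submanifold of a compact K\"ahler manifold.
\end{proof}

\section{$\theta$-stable parabolic subalgebras}\label{par}
Every $\theta$-stable parabolic subalgebra is $K$-conjugate to one of the form $\f q_x=\f t+\sum_{\beta(x)\ge0}\f g_\beta$ with $x\in i\f t_0$. The numbers $R_+$ and $R_-$ count the weights of $\f p_+$ that are, respectively, positive and negative at $x$. We identify $i\f t_0$ with its dual in the usual coordinates. The last column of Table \ref{tab} is immediate from this description.

\begin{proposition}\label{class}
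If $0<R_+(\f q_x)=R_-(\f q_x)\le c(X)$, then $\f q_x$ is $K$-conjugate to $\f q_\lambda$, with $\lambda$ as in Table \ref{tab}.
\end{proposition}
\begin{proof}
\emph{Type AIII.} Write $x=(a_1,\dots,a_p;b_1,\dots,b_q)$; the weights take the values $a_i-b_j$. Let $a$ be a most frequent value among the $a_i$, occurring $m$ times. Each $b_j$ differs from at least $p-m$ of the $a_i$. So $5(p-m)\le R_++R_-\le2p$, and $2m>p$. As $R_\pm\le p$, at most one $b_j$ lies above $a$ and at most one lies below. An $a_i\ne a$ would now contribute at least $q-1>p$ to $R_+$ or to $R_-$. Hence all $a_i$ equal $a$. Since $R_\pm>0$, exactly one $b_j$ lies on each side of $a$. After permuting the $b_j$ we have $\f q_x=\f q_\lambda$.

\emph{Type BDI.} The weights take the values $x_1\pm x_j$ for $j\ge2$, together with $x_1$ if $p$ is odd. These $p$ numbers are symmetric about $x_1$. Deleting the largest and the smallest leaves $p-2\ge1$ zeros, still symmetric about $x_1$. So $x_1=0$, exactly one other coordinate is non-zero, and $x$ is conjugate to a positive multiple of $\epsilon_2$.

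\emph{Types CI and DIII.} The weights take the values $x_i+x_j$, with $i\le j$ in type CI and $i<j$ in type DIII. Let $k,l,z$ be the numbers of positive, negative and zero coordinates. Then $k,l\ge1$. Suppose that $k,l$ are not both $1$. Changing the sign of $x$ if necessary, we may assume $k\ge l$, so $k\ge2$ and $n\le2k+z$. We show that $R_+\ge n$, contrary to the hypothesis.

In type CI we have $R_+\ge kz+\binom{k+1}2$. This is at least $2k+z$ unless $k=2$ and $z=0$. In that case $n\le4$, hence $n\le3\le R_+$. In type DIII we have $R_+\ge kz+\binom k2$, which is at least $2k+z$ if $k\ge5$. For $k=2,3,4$, the bound $z\ge n-2k$ gives $R_+\ge2n-7$, $3n-15$, $4n-26$ respectively, and each is at least $n$ because $n\ge9$.

So, after a permutation, $x=(x_1,0,\dots,0,x_n)$ with $x_1>0>x_n$. The weights other than $\epsilon_1+\epsilon_n$ contribute equally to $R_+$ and $R_-$. Hence $x_1+x_n=0$ and $\f q_x=\f q_\lambda$.
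\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}
Since $0<R_\pm(\f q_\lambda)\le c(X)$, Proposition \ref{class} shows that $r(\f g_0)=R_\pm(\f q_\lambda)$ and proves (i). It also shows that $\mathcal A_{\f q_\lambda}$ is the only non-trivial representation that can contribute to \eqref{mats} in bidegree $(c,c)$. For $\Lambda$ as in Lemma \ref{disjoint}, some non-trivial representation does contribute, by Proposition \ref{noninv}. So $m(\mathcal A_{\f q_\lambda},\Lambda)>0$. Finally, $L^2(\Lambda\backslash G)$ embeds in $L^2(\Lambda'\backslash G)$ when $\Lambda'\subset\Lambda$ has finite index. This proves (ii). \hfill$\Box$

\begin{remark}
Let $d=\dim_\C X$ and let $\omega$ be an invariant K\"ahler class. By the hard Lefschetz theorem, multiplication by $\omega^{d-2c}$ is bijective from degree $2c$ to degree $2d-2c$, both on all classes and on invariant classes. So $\omega^{a-c}[C]\in H^{a,a}(X_\Lambda)$ is non-invariant for $c\le a\le d-c$. For our groups this is \cite[Theorem 1.2]{ms} with $\Lambda$ in place of $\Gamma$. Theorem \ref{main2} shows that this change is needed there too.
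\end{remark}

\section{Proof of Theorem \ref{main2}}\label{proof2}
Special divisors correspond to orbits of vectors, and their non-invariant parts are Fourier coefficients of cusp forms. We start from a group with torsion for which these cusp forms vanish. We then remove the torsion by congruence conditions that create almost no new orbits.

\subsection{The lattice}
Let $F=\Q(\sqrt3)$. Its ring of integers $O$ is principal, its different is $(2\sqrt3)$, and its totally positive units are the powers of $\mu=2+\sqrt3$. Put $\zeta=e^{\pi i/6}$ and $E=F(\zeta)=F(i)$. Since $\zeta^2-\sqrt3\zeta+1=0$, the extension $E/F$ is unramified at all finite primes. The unit $\eta=1+\zeta$ satisfies $\eta\bar\eta=\mu$ and $\eta^2=\mu\zeta$.

Regard $V=E^3$ as a six-dimensional quadratic space over $F$, with
\[Q(v)={}^t\bar v\begin{pmatrix}-1&0&0\\0&\sqrt3&1+i\\0&1-i&\sqrt3\end{pmatrix}v .\]
We call $Q(v)$ the \emph{length} of $v$. The matrix has determinant $-1$, so $L=O[\zeta]^3$ is self-dual for $(v,v')=Q(v+v')-Q(v)-Q(v')$. Diagonalising gives $Q/\sqrt3\cong\langle-\sqrt3,-\sqrt3,1,1,1,1\rangle$. By \eqref{form}, we may identify $G=\SO_0(2,4)$ with $\SO_0(V\otimes_F\R)$ in such a way that $\SO(L)\cap G$ is commensurable with $\Gamma(F,\sqrt3)$.

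For a prime $\ell$ of $O$, let $\bar L_\ell=L/\ell L$, and let $\Omega_\ell$ be the image of the spin group in the orthogonal group of $\bar L_\ell$. It contains the square of every isometry. It is transitive on the non-zero vectors of each length: use Witt's theorem, and correct by reflections in a hyperbolic plane orthogonal to the vector. By strong approximation \cite[Theorem 7.12]{pr}, any choice of elements in finitely many $\Omega_\ell$ lifts to one element of $\SO(L)\cap G$.

Fix primes $\ell_2,\ell_{13},\ell_{97}$ with residue fields $\F_2,\F_{13},\F_{97}$, and use $2,13,97$ as subscripts for them. Fix a non-zero $e\in\bar L_2$ of length zero. For $n=13,97$ we have $n\equiv1\pmod{12}$, so $\bar L_n=W_n\oplus W'_n$ is the sum of the two eigenspaces of $\zeta$. These are totally singular, three-dimensional and dual to each other. Identify $W_{13}$ with the field $\F_{13^3}$, and let $S=\F_{13^3}^\times\subset\mathrm{GL}(W_{13})$. Let $\Gamma_1$ be the group of $\gamma\in\SO(L)\cap G$ whose reductions satisfy:
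\begin{itemize}
\item[(a)] $\gamma e=e$;
\item[(b)] $\gamma$ preserves $W_{13}$ and acts on it by an element of $S$;
\item[(c)] $\gamma$ preserves $W_{97}$ and acts on it with determinant $1$.
\end{itemize}
The subgroup in (b) is the one used to factorise finite orthogonal groups in \cite[\S5.4]{lx}.

We enlarge $\Gamma_1$ by a similitude. As $97\equiv1\pmod{48}$, the element $\zeta$ acts on $W_{97}\oplus W_{97}'$ as $\diag(s^4,s^{-4})$ for some $s\in\F_{97}^\times$. So $\eta$ acts as $(s^2+s^{-2})\,\diag(s,s^{-1})^2$, a scalar times an element of $\Omega_{97}$. By strong approximation we can therefore multiply $\eta$ by an element of $\SO(L)\cap G$ to obtain a map $g$ with
\[ge=e,\qquad g=\eta\ \text{ on }\bar L_{13},\qquad g\text{ scalar on }\bar L_{97}.\]
We have $gL=L$, $Q(gv)=\mu Q(v)$ and $g/\sqrt\mu\in G$. The map $g$ normalises $\Gamma_1$. The isometry $g^2/\mu$ fixes $e$, acts as $\zeta$ on $\bar L_{13}$ and is trivial on $\bar L_{97}$, so it lies in $\Gamma_1$. Hence
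\[\Gamma=\Gamma_1\cup\Gamma_1\,g/\sqrt\mu\]
is a lattice in $G$ containing $\Gamma_1$ with index two.

\begin{lemma}\label{torsion}
The group $\Gamma$ is torsion-free.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$ have prime order $k$. If $\gamma\notin\Gamma_1$, then $k=2$ and $\gamma=h/\sqrt\mu$, where $h$ is $F$-linear and $h^2=\mu$. As $\mu$ is not a square in $F$, the characteristic polynomial of $h$ is $(t^2-\mu)^3$. So $\det\gamma=-1$, a contradiction.

Thus $\gamma\in\Gamma_1$. The $k$th cyclotomic polynomial is irreducible over $F$, so $k\le7$, and $\gamma$ still has order $k$ on $\bar L_{13}$. By (b), its eigenvalues there are the conjugates of an element of $S$ and their inverses. That element must have order $k$. So $\gamma$ has no eigenvalue $1$, and $k$ divides $13^3-1=2^2\cdot3^2\cdot61$. If $k=2$, then $\gamma=-1$, contrary to (c). If $k=3$, then $1+\gamma+\gamma^2=0$, contrary to (a).
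\end{proof}

\subsection{Orbits of vectors}
Give each $\bar L_\ell$ a flag:
\[\bar L_2\supset e^\perp\supset\langle e\rangle\supset0,\qquad\bar L_n\supset W_n\supset0\ \ (n=13,97),\qquad\bar L_\ell\supset0\ \text{ otherwise}.\]
These flags are preserved by $\Gamma_1$ and by $g$. Two primitive vectors of $L$ have the same \emph{type} if, for every $\ell$, their reductions lie in the same members of the flag. A vector $v$ is \emph{positive} if $Q(v)/\sqrt3$ is totally positive.

\begin{lemma}\label{orbits}
Primitive positive vectors $v,v'$ of the same length and type lie in one $\Gamma_1$-orbit.
\end{lemma}
\begin{proof}
Let $H_\ell\subset\Omega_\ell$ be the subgroup defined by (a), (b) or (c) at the three chosen primes, and let $H_\ell=\Omega_\ell$ elsewhere.

\emph{Step 1: we may assume that the reductions $\bar v,\bar v'$ lie in one $H_\ell$-orbit for every $\ell$.} At $\ell_2$, Witt's theorem gives an isometry fixing $e$ and sending $\bar v$ to $\bar v'$. If it is not in $\Omega_2$, compose it with a reflection in a non-singular vector orthogonal to $e$ and $\bar v'$. One exists because these orthogonal vectors form a space of dimension at least $4$.

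For $n=13,97$, the group $H_n$ contains the unipotent radical of the stabiliser of $W_n$, that is, the alternating maps $W'_n\to W_n$. This radical is transitive on the vectors with a given length and a given non-zero component in $W'_n$. It remains to move non-zero vectors within $W_n$, or within $W_n'$. For $n=97$ this is done by $\SL(W_{97})\subset H_{97}$. For $n=13$, the subgroup $S^2\subset H_{13}$ of squares has two orbits on each set. They are exchanged by $\zeta$, whose eigenvalues generate $\F_{13}^\times$ and so are non-squares in $\F_{13^3}$. Since $g^2/\mu\in\Gamma_1$ acts as $\zeta$, it suffices to replace $v$ by $g^2v/\mu$ if necessary.

\emph{Step 2: lifting to the completions.} The orbit map from $\Spin(L_\ell)$ to the quadric $Q=Q(v)$ is smooth. Indeed, let $a\in\bar v^\perp$ be independent of $\bar v$, and choose $b$ with $(b,a)=0$ and $(b,\bar v)=1$. The Clifford product $ab$ lies in the Lie algebra of the spin group and sends $\bar v$ to $a$; and such $a$ span the tangent space $\bar v^\perp$. By Hensel's lemma, $kv=v'$ for some $k$ in the compact open group $U\subset\prod_\ell\Spin(L_\ell)$ of elements that reduce into every $H_\ell$.

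\emph{Step 3: a rational element.} By Witt's theorem some element of $\SO(V)$ sends $v$ to $v'$. Its spinor norm is positive at the definite real place. By Hasse--Minkowski, $Q/\sqrt3$ represents every such number on the five-dimensional space $v^\perp$. Correcting by two reflections, we get $\gamma\in\Spin(V)(F)$ with $\gamma v=v'$. Strong approximation for $\Spin(v^\perp)$ gives $\gamma^{-1}k=hk'$ with $h\in\Spin(v^\perp)(F)$ and $k'\in U$. Then $\gamma h\in U$ defines an element of $\Gamma_1$ sending $v$ to $v'$.
\end{proof}

\subsection{Cusp forms of weight three}
For a non-zero ideal $\f a\subset O$, let $\Xi(\f a)$ be the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a,d\in O$, $b\in\f a^{-1}$, $c\in\f a\ell_2$ and determinant a power of $\mu$.

\begin{lemma}\label{cusp}
Every Hilbert cusp form of weight $(3,3)$ for $\Xi(\f a)$ is zero.
\end{lemma}
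\begin{proof}
The quaternion algebra $B=(-1,-1)_F=E\oplus Ej$ ramifies exactly at the two real places. Each of them gives a map $B^\times\to\SU(2)$, $b\mapsto b/\sqrt{\mathrm{nrd}\,b}$. Let $\rho$ be the tensor product of these two representations. By the Jacquet--Langlands correspondence \cite[\S16]{jl}, a non-zero cusp form would give a non-zero function $\phi:\widehat B^\times/\widehat R^\times\to\C^2\otimes\C^2$ with $\phi(bx)=\rho(b)\phi(x)$ for $b\in B^\times$. Here $R$ is an Eichler order of level $\ell_2$. Each value of $\phi$ is fixed by the units of some Eichler order of this level.

The unit $\xi=(1+i)/(1+\sqrt3)=\eta^3/\mu^2$ maps to $e^{\pi i/4}$ at one real place and to $-e^{\pi i/4}$ at the other. So $\rho(\xi)$ has eigenvalues $-1,-1,i,-i$ and fixes no non-zero vector. It therefore suffices to show that every Eichler order of level $\ell_2$ contains a conjugate of $\xi$.

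We recall the classical description of the maximal orders (compare \cite{lxy}). Modulo $O^\times$, the Hurwitz units and $\xi$ generate an octahedral group, while $\eta$ and $j$ generate a dihedral group of order $24$. Each group spans an order; enlarge it to a maximal one. Neither group lies in a larger finite subgroup of $B^\times/F^\times\subset\SO(3)$, since a rotation of order $12k$ with $k>1$ has trace outside $F$. So the two maximal orders are not conjugate. They exhaust Eichler's mass \cite[Ch.~26]{voight}, which is $\frac12\zeta_F(-1)=\frac1{12}=\frac1{24}+\frac1{24}$. Hence every maximal order $\mathcal O$ is conjugate to one of them, and contains a conjugate of $\xi$ and a primitive cube root of unity.

An Eichler order of level $\ell_2$ is the stabiliser, in some $\mathcal O$, of one of the three lines in $\F_2^2$, where $\mathcal O/\ell_2\mathcal O\cong M_2(\F_2)$. The conjugate of $\xi$ has characteristic polynomial $(t+1)^2$ modulo $\ell_2$, so it stabilises a line. The cube root of unity permutes the three lines cyclically. So each line is stabilised by a conjugate of $\xi$ in $\mathcal O$.
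\end{proof}

\subsection{Special divisors}
For positive $v$, let $D_v\subset X$ be the divisor of negative planes orthogonal to $v$. Its image in a quotient of $X$ is a \emph{special divisor}. Let $\omega$ be the Chern class of the tautological line bundle; it spans the invariant classes of type $(1,1)$. For a $\Gamma_1$-invariant Schwartz function $\varphi$ on $V(\A_f)$ and a totally positive $t\in F$, let $Z(t,\varphi)\in H^{1,1}(X_{\Gamma_1})$ be the class of $\sum_{Q(v)=2\sqrt3t}\varphi(v)D_v$. We use two theorems. Both pass from small congruence subgroups to our groups by push-forward.

\begin{itemize}
\item[(KM)] (Kudla--Millson \cite{km}; see \cite{kudla} and \cite[\S2]{kudla2}.) The series
\[-\varphi(0)\,\omega+\sum_{t\gg0}Z(t,\varphi)\,e^{2\pi i\,\mathrm{tr}(tz)}\]
is a holomorphic Hilbert modular form of weight $(3,3)$. The group $\SL_2(F)$ acts on these forms through its action on $\varphi$ by the Weil representation of $Q/(2\sqrt3)$.
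\item[(BMM)] (\cite[Theorem 1.14]{bmm}, for signature $(4,2)$ and codimension one.) The space $H^{1,1}(X_\Gamma)$ is spanned by $\omega$ and the classes of special divisors.
\end{itemize}

Let $\Phi$ be a linear form on $H^{1,1}(X_\Gamma)$ with $\Phi(\omega)=0$. We apply it to classes on $X_{\Gamma_1}$ by pushing them forward. We show that $\Phi$ kills every special divisor.

Choose a member $A_\ell$ of each flag, with $A_\ell=\bar L_\ell$ for almost all $\ell$, and let $M\subset L$ be the lattice of vectors reducing into every $A_\ell$. Let $\f a$ be the product of $\ell^2$ over the primes with $A_\ell=0$, and of $\ell$ over those where $A_\ell$ is $\langle e\rangle$, $W_{13}$ or $W_{97}$. At $\ell$, the dual lattice $M^\vee$ is $\ell^{-1}$ times the preimage of $A_\ell^\perp$. Checking each member of the flags, we find
\[Q(M)\subset\f a,\qquad Q(M^\vee)\subset(\f a\ell_2)^{-1}.\]
So, in the Weil representation, the indicator function $1_M$ is fixed locally by upper unipotent matrices with entry in $\f a^{-1}$ and by lower ones with entry in $\f a\ell_2$. It is also fixed by diagonal units, which act through the unramified character of $E/F$. These matrices generate the local components of $\Xi(\f a)\cap\SL_2$. By (KM),
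\[f(z)=\sum_{t\gg0}\Phi(Z(t,1_M))\,e^{2\pi i\,\mathrm{tr}(tz)}\]
is modular for that group. It is cuspidal, because $\Phi$ kills the constant term at every cusp. Since $gM=M$, the element $g/\sqrt\mu\in\Gamma$ carries the divisor indexed by $t$ to the one indexed by $\mu t$. Thus $f$ is also invariant under $\diag(\mu,1)$, and so under $\Xi(\f a)$. Lemma \ref{cusp} gives $\Phi(Z(t,1_M))=0$ for all $t$ and $M$.

Every special divisor is the image of $D_v$ for a primitive positive $v\in L$. By Lemma \ref{orbits}, $\Gamma_1v$ is the set of vectors of $L$ of length $Q(v)$ whose reduction, at each $\ell$, lies in a prescribed member of the flag and not in the next. This condition is automatic when $\ell\nmid2\cdot13\cdot97\cdot Q(v)$. By inclusion and exclusion, the indicator function of $\Gamma_1v$ agrees, on vectors of length $Q(v)$, with a finite linear combination of the functions $1_M$. So $\Phi$ kills the image of $D_v$.

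We have shown that every special divisor of $X_\Gamma$ has class in $\C\omega$. By (BMM), $H^{1,1}(X_\Gamma)=\C\omega$. The representation $\Aq$ of Theorem \ref{main1} is non-trivial and has cohomology in bidegree $(1,1)$, so \eqref{mats} gives $m(\Aq,\Gamma)=0$. Together with Lemma \ref{torsion}, this proves Theorem \ref{main2}. \hfill$\Box$

\end{document}
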